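# Sharp bounds on the widths of tetraquarks with hidden charm

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coupled-channel four-quark equations for the $S$-wave tetraquarks $c\bar c q\bar q$ are studied without an ansatz for the wave function. For Cornell-type forces, with relativistic or nonrelativistic kinematics, the exact solution is shown to be a positive superposition of Gaussians. The rule $\Gamma\sim f^2\rho$ for the fall-apart decays then becomes a two-sided inequality. The total width acquires an absolute lower bound from $c\bar c$ annihilation. For a diquark-antidiquark state, at leading order, it reads $\Gamma\ge\frac23\alpha_s^2\Delta^{3/2}/\sqrt{8\pi m_c}$, where $\Delta$ is the $S$–$P$ spacing. The constant is optimal and does not depend on the potentials or on the light-quark masses. For $\Delta=350$ MeV the bound is $1.4$ MeV, more than five times the pole width of the $X(3872)$. Mixing with meson-meson channels, string confinement and the color-octet repulsion are also treated.

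## I. Introduction.

The small width of the $X(3872)$ [1] has been a test of the tetraquark picture since Maiani et al. proposed the diquark-antidiquark assignment [2]. Gerasyuta and Kochkin [3] solved four-quark dispersion equations approximately and estimated the widths of the $0^{++}$, $1^{++}$ and $2^{++}$ states. They used the rule $\Gamma\sim f^2\rho$, where $f$ is an overlap factor and $\rho$ is the phase space, and normalized it to the $X(3940)$. They obtained $2.1$ MeV for the $X(3872)$ and concluded that the $0^{++}$ and $1^{++}$ states $s\bar s c\bar c$ decay only weakly.

Tetraquark decays have also been calculated in a covariant quark model [4], with QCD sum rules and Fierz rearrangement [5, 6], and recently with diabatic coupled-channel equations [7, 8]. Melikhov and Stech found that a small fall-apart width requires a very large size [9]. Maiani, Polosa and Riquer suppress this width by a barrier between the diquarks [10]. These works concern decays in which the charmed quarks survive, and each depends on a chosen interaction, current or wave function.

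The Breit-Wigner width of the $X(3872)$ is now $1.19\pm0.21$ MeV [11], while the most precise pole analysis gives about $0.25$ MeV [12]. Whether the state is compact is still debated [13, 14].

A tetraquark can also decay by annihilation of its $c\bar c$ pair. The pair is mostly a color octet, so this happens at order $\alpha_s^2$ even in the spin-triplet state. The short-distance rates are known [15, 16]. The mechanism has been estimated for all-charm tetraquarks [17] and noted for hidden-charm pentaquarks [18]. What is unknown is the density of the pair at zero separation.

In this paper that density is bounded by the spectrum. For a diquark-antidiquark state with Cornell-type forces we prove

$$
\Gamma\ \ge\ \Gamma_{\rm ann}\ \ge\ w\,\Gamma_0(\Delta),\qquad
\Gamma_0(\Delta)=\frac{\alpha_s^2\,\Delta^{3/2}}{\sqrt{8\pi m_c}},\qquad w\ge\frac23 . \tag{1}
$$

Here $w$ is a spin-color factor, and no width is used for normalization. We know of no earlier potential-independent bound of this kind for a tetraquark.

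Several of the tools are borrowed. The two-body inequality between size and level spacing is due to Bertlmann and Martin [19], and comparison arguments for radial wave functions are reviewed in [20]. Brascamp and Lieb used the Trotter formula to transfer shape properties to a ground state [21]. Mixtures of symmetric log-concave functions were studied by Kanter [22]. Gaussian-mixture representations of interactions are used for gradient fields and for the polaron [23].

In Sect. II we derive the structure of the four-quark wave function. The bounds on the widths are proved in Sect. III and evaluated in Sect. IV (Tables I and II).

## II. Four-Quark Wave Functions for the Tetraquarks with Hidden Charm.

We work in the rest frame, with the coordinates $x=(\mathbf x_1,\mathbf x_2,\mathbf x_3)$. Here $\mathbf x_1=\mathbf r_c-\mathbf r_{\bar c}$, $\mathbf x_2=\mathbf r_q-\mathbf r_{\bar q}$, and $\mathbf x_3$ joins the midpoints of the two pairs. We write $r=|\mathbf x_1|$. The quark momenta $\mathbf p_i$ are linear combinations of the momenta conjugate to the $\mathbf x_j$.

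There are finitely many orthonormal channels $a$, each with a fixed spin, flavor and color-string state. A channel is of the diquark-antidiquark type $T=[cq]_{\bar3}[\bar c\bar q]_3$ or of the meson-meson type $D=(c\bar q)_1(q\bar c)_1$. As usual in string-based coupled-channel models, the two string configurations are treated as orthogonal. The equations $H\Psi=M\Psi$ are

$$
\Big[\sum_{i=1}^4E_i(\mathbf p_i)+V_a(x)\Big]\Psi_a(x)-\sum_b t_{ab}(x)\Psi_b(x)=M\Psi_a(x), \tag{2}
$$

$$
V_a(x)=\sum_l v_{al}(|\mathbf y_l|)+S_a(x),\qquad t_{ab}=t_{ba}. \tag{3}
$$

Each $E_i$ is either $\sqrt{p_i^2+m_i^2}$ or $m_i+p_i^2/2m_i$. The light-quark masses are arbitrary and may depend on the channel. Each $\mathbf y_l$ is a nonzero linear combination of the $\mathbf x_j$, such as an interquark distance or the separation of the diquarks.

We use the correlated Gaussians

$$
G_A(x)=\exp\Big(-\tfrac12\sum_{j,k}A_{jk}\,\mathbf x_j\cdot\mathbf x_k\Big), \tag{4}
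$$

where $A$ is a real symmetric matrix. A *mixture* means an integral with a positive measure. A function $h(s)$ is *completely monotone* if $(-1)^kh^{(k)}(s)\ge0$ for all $k\ge0$ and $s>0$. By Bernstein's theorem, such functions are exactly the mixtures of the exponentials $e^{-\lambda s}$, $\lambda\ge0$ [24]. Two classes of forces are considered.

**Class A.** $S_a=0$, and each $dv_{al}/d(y^2)$ is completely monotone in $y^2$. Each $t_{ab}$ is a mixture, of finite total weight, of the $G_A$ with $A\ge0$.

This class contains all positive sums of $-1/y$, $\ln y$, $y^\nu$ with $0<\nu\le2$, $-e^{-\mu y}/y$ and $1-e^{-\mu y}$, with arbitrary additive constants. It also contains $-(\kappa-he^{-\mu y})/y$ with $0\le h\le\kappa$, which allows a Yukawa-smeared hyperfine repulsion. Relative to a meson, the color factors of the six pairs are $\frac12,\frac12,\frac14,\frac14,\frac14,\frac14$ in a $T$ channel and $1,1,0,0,0,0$ in a $D$ channel. None is negative, so the Cornell interaction is of class A in both.

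**Class B.** Each $v_{al}$ is nondecreasing, and $S_a$ is convex and $O(3)$-invariant. Each $t_{ab}$ is a mixture, of finite total weight, of $O(3)$-invariant log-concave functions bounded by one.

This class contains class A. It also contains the connected string with two junctions, whose length is convex because it is the minimum of a jointly convex function over the junction positions.

In both classes the negative parts of the potentials are assumed to be form-bounded by the kinetic energy, with total relative bound less than one. The tetraquark is the ground state of (2). We assume that the bottom $M$ of the spectrum is a simple eigenvalue, and we normalize $\Psi$ to one. The bottom of the spectrum on functions odd under $x\to-x$ is denoted by $M+\Delta$. The decay channels, such as $J/\psi\,\rho$ and light hadrons, are attached perturbatively in Sect. III.

Let $K_{\rm A}$ be the closure in $L^2$ of the finite positive sums of the $G_A$ with $A>0$. Let $K_{\rm B}$ be the closure of the finite positive sums of bounded, integrable, even log-concave functions.

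**Lemma 1.** *With a suitable overall phase, every $\Psi_a$ lies in $K_{\rm A}$ for forces of class A, and in $K_{\rm B}$ for forces of class B.*

*Proof.* Both sets are closed convex cones. The property of preserving such a cone passes to products, mixtures and strong limits of bounded operators.

Multiplication by $G_A$ with $A\ge0$ preserves $K_{\rm A}$. The Fourier transform maps $G_A$ to a positive multiple of $G_{A^{-1}}$, so $e^{-\lambda p_i^2}$ preserves $K_{\rm A}$ as well.

Multiplication by a bounded even log-concave function preserves $K_{\rm B}$. The operator $e^{-\lambda p_i^2}$ is a Gaussian average over displacements of the quark $i$. It preserves $K_{\rm B}$ by Prékopa's theorem, which states that a marginal of a log-concave function is log-concave [25].

Suppose first that all $v_{al}$ are bounded below, and let $\tau>0$. If $h'$ is completely monotone, then so is $e^{-\tau h}$ [24]. Hence $e^{-\tau E_i}$ is a mixture of the $e^{-\lambda p_i^2}$. In class A, $e^{-\tau v_{al}}$ is likewise a mixture of the $e^{-\lambda y_l^2}$.

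In class B, $e^{-\tau v_{al}}$ is a mixture of the indicator functions of the symmetric convex sets $|\mathbf y_l|\le R$, $R\le\infty$. The factor $e^{-\tau S_a}$ is bounded, even and log-concave.

In both classes the matrix $e^{\tau t}$ is a power series in the $t_{ab}$ with positive coefficients. All these operators therefore preserve the set of vectors whose components lie in the cone. By the Trotter-Kato product formula for form sums [26], so does $e^{-\tau H}$.

If a potential $v$ is unbounded below, we replace it by $v(\sqrt{y^2+\epsilon^2})$ in class A and by $\max(v,-1/\epsilon)$ in class B. The new potential is bounded below and belongs to the same class. As $\epsilon\downarrow0$, the quadratic forms decrease, on a common domain, to the closed form of $H$. The semigroups then converge strongly [26], and the conclusion persists.

The same construction shows that $e^{-\tau H}$ preserves pointwise positivity, so we may take $\Psi_a\ge0$. Let $\Xi$ be a vector whose components are Gaussians. Then $\langle\Psi|\Xi\rangle>0$, and $e^{-\tau(H-M)}\Xi\to\langle\Psi|\Xi\rangle\Psi$ as $\tau\to\infty$. ∎

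For any group of channels we define the $c\bar c$ density, its weight and its mean square radius:

$$
n(r)=\sum_a\int\Psi_a^2\,d^3x_2\,d^3x_3,\qquad Z=\int n\,d^3x_1,\qquad \bar r^{\,2}=\frac1Z\int r^2n\,d^3x_1 . \tag{5}
$$

The density is radial, because the simple positive ground state is $O(3)$-invariant. By $n(0)$ we mean the limit $r\to0$. If this limit is infinite, the bounds below hold trivially.

**Lemma 2.** *In class A there is a probability measure $P$ on $u>0$ such that*

$$
n(r)=Z\int(2\pi u)^{-3/2}e^{-r^2/2u}\,dP(u). \tag{6}
$$

*In class B the density is nonincreasing. In both cases*

$$
n(0)\ \ge\ \eta\,Z\Big(\frac{3}{2\pi\bar r^{\,2}}\Big)^{3/2}, \tag{7}
$$

*where $\eta=1$ in class A and $\eta=\frac{3}{4\pi}\big(\frac{2\pi}5\big)^{3/2}=0.336$ in class B.*

*Proof.* We approximate each $\Psi_a$ in $L^2$ by the finite sums of Lemma 1. The corresponding densities converge to $n$ in $L^1$, and a subsequence converges almost everywhere.

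Products and marginals of Gaussians are Gaussians. In class A the approximate densities are therefore completely monotone in $r^2$. The continuity theorem for Laplace transforms [24] gives the same property for the limit. Bernstein's theorem then yields (6), a constant term being excluded by integrability. Now $\bar r^{\,2}=3\int u\,dP$, and $u^{-3/2}$ is convex. Jensen's inequality gives (7).

In class B, by Prékopa's theorem, the approximate densities are positive sums of even log-concave functions of $\mathbf x_1$. They are nonincreasing along every ray, and hence so is $n$. Define $L$ by $\frac{4\pi}3L^3n(0)=Z$. The product $(r^2-L^2)\,[n(r)-n(0)\theta(L-r)]$ is nonnegative everywhere. Its integral gives $\bar r^{\,2}\ge3L^2/5$, which is (7). ∎

The next lemma extends the inequality of [19] to Eqs. (2).

**Lemma 3.** *If $\Delta>0$, the density summed over all channels satisfies*

$$
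\bar r^{\,2}\le\frac{3}{m_c\Delta}. \tag{8}
$$

*Proof.* Let $\zeta$ be the $z$ component of $\mathbf x_1$, truncated to the interval $[-L,L]$. Let $Q$ be the quadratic form of $H-M$. Both $\zeta\Psi$ and $\zeta^2\Psi$ lie in its domain. The first is odd, and $Q(\zeta^2\Psi,\Psi)=0$. Thus

$$
\Delta\,\langle\zeta^2\rangle\le Q(\zeta\Psi,\zeta\Psi)-Q(\zeta^2\Psi,\Psi). \tag{9}
$$

The potentials, the $t_{ab}$ and the light-quark energies commute with $\zeta$ and cancel on the right. A nonrelativistic $c$ or $\bar c$ contributes $\langle|\nabla\zeta|^2\rangle/2m_c\le1/2m_c$.

For a relativistic quark we use the Lévy-Khintchine representation

$$
\sqrt{p^2+m_c^2}-m_c=\int(1-\cos\mathbf p\cdot\mathbf h)\,j(h)\,d^3h,\qquad j\ge0 .
$$

Its expansion at $p=0$ gives $\int h_z^2\,j\,d^3h=1/m_c$. Let $x^h$ be the configuration in which this quark is displaced by $\mathbf h$. Its contribution to (9) is

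$$
\frac12\int d^3h\,j(h)\int d^9x\,[\zeta(x^h)-\zeta(x)]^2\sum_a\Psi_a(x^h)\Psi_a(x)\le\frac1{2m_c}.
$$

Here we used $|\zeta(x^h)-\zeta(x)|\le|h_z|$ and the Cauchy-Schwarz inequality. Adding $c$ and $\bar c$ and letting $L\to\infty$, we obtain $\Delta\,\bar r^{\,2}/3\le1/m_c$. ∎

## III. Bounds on the Widths.

To lowest order in the decay couplings, the total width is a sum of nonnegative partial widths. We consider the annihilation first and then the fall-apart decays.

At leading order in $\alpha_s$ and in the charm velocity, NRQCD factorization gives $\Gamma_{\rm ann}=(2/m_c^2)\sum{\rm Im}f\,\langle O\rangle$, where the $O$ are the $S$-wave four-fermion operators. The coefficients are [15, 16]

$$
{\rm Im}f_1(^1S_0)=\tfrac29\pi\alpha_s^2,\qquad {\rm Im}f_8(^1S_0)=\tfrac5{12}\pi\alpha_s^2,\qquad {\rm Im}f_8(^3S_1)=\tfrac{n_f}6\pi\alpha_s^2,
$$

and ${\rm Im}f_1(^3S_1)$ is of higher order. On a $c\bar c$ pair of the appropriate spin and color, the singlet operators act as $6\,\delta^3(\mathbf x_1)$ and the octet operators as $\delta^3(\mathbf x_1)$. For $n_f=3$ this gives

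$$
\Gamma_{\rm ann}=C\,\langle\Psi|W\delta^3(\mathbf x_1)|\Psi\rangle,\qquad C=\frac{\pi\alpha_s^2}{m_c^2},\qquad
W=\Big(\frac83\Pi_1+\frac56\Pi_8\Big)\Sigma_0+\Pi_8\Sigma_1 . \tag{10}
$$

The operators $\Pi_{1,8}$ project on the color of the pair, and $\Sigma_{0,1}$ on its spin.

The pair is a color singlet with probability $1/3$ in a $T$ channel and $1/9$ in a $D$ channel. Restricted to the $T$ channels, $W$ therefore equals $\frac23+\frac79\Sigma_0$. For a single such channel we put

$$
w=\frac23+\frac79\langle\Sigma_0\rangle , \tag{11}
$$

and for several we put $w=2/3$. Spin recoupling gives $\langle\Sigma_0\rangle=0$ for $J^{PC}=1^{++}$ and $2^{++}$. For $0^{++}$ it gives $1/4$ with two scalar diquarks and $3/4$ with two axial diquarks.

**Theorem 1.** *Let the forces be of class A or B.*

*(a) If only diquark-antidiquark channels are present, then*

$$
\Gamma_{\rm ann}\ \ge\ \eta\,w\,C\Big(\frac3{2\pi\bar r^{\,2}}\Big)^{3/2}\ \ge\ \eta\,w\,\Gamma_0(\Delta). \tag{12}
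$$

*In class A both equalities are attained.*

*(b) Let meson-meson channels be mixed in with any strength. Let $Z_T$ and $\bar r_T$ be the weight and the radius of the diquark-antidiquark part. Then*

$$
\Gamma_{\rm ann}\ge\frac59\,\eta\,\Gamma_0(\Delta),\qquad
\Gamma_{\rm ann}\ge\frac58\,\eta\,C\,Z_T\Big(\frac3{2\pi\bar r_T^{\,2}}\Big)^{3/2}. \tag{13}
$$

*Proof.* (a) Equations (10) and (11) give $\Gamma_{\rm ann}\ge wCn(0)$. We apply (7) and (8), and note that $C(m_c\Delta/2\pi)^{3/2}=\Gamma_0(\Delta)$.

To attain equality, take one channel, nonrelativistic kinematics and $m_q=m_{\bar q}\le m_c$. Put the potential $Ky^2$ on each of the four heavy-light pairs. Then $V=K(x_1^2+x_2^2+4x_3^2)$, and the problem separates into three oscillators. Their squared frequencies are $4K/m_c$, $4K/m_q$ and the sum of the two. The first is the smallest and equals $\Delta^2$. Thus $n(r)=(m_c\Delta/2\pi)^{3/2}e^{-m_c\Delta r^2/2}$, which saturates (12).

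(b) The two types of channels may interfere in the annihilation, and we allow the most destructive interference. Fix $x$. Let $\xi_T$ and $\xi_D$ be the norms of the $T$ and $D$ parts of $\Sigma_1\Psi(x)$. By the triangle inequality, the color-singlet projection has norm at most $\xi_T/\sqrt3+\xi_D/3$. The spin-triplet contribution to $\Psi^\dagger W\Psi$ is therefore at least

$$
\frac23\xi_T^2+\frac89\xi_D^2-\frac{2\,\xi_T\xi_D}{\sqrt{27}}\ \ge\ \max\Big\{\frac58\xi_T^2,\ \frac56\xi_D^2,\ \frac59(\xi_T^2+\xi_D^2)\Big\}. \tag{14}
$$

In each of the three cases the difference is a perfect square. On the spin-singlet part we have $W\ge5/6$, so the right-hand side of (14) applies to that part as well. Adding the two parts and integrating over $\mathbf x_2$ and $\mathbf x_3$, we find

$$
\Gamma_{\rm ann}\ge C\max\Big\{\frac58n_T(0),\ \frac56n_D(0),\ \frac59n(0)\Big\}. \tag{15}
$$

Lemmas 2 and 3 now give (13). ∎

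We turn to the $S$-wave decay into a charmonium and a light meson, with $m_q=m_{\bar q}$. Let the wave functions $\varphi_1$, $\varphi_2$ of these mesons be ground states of two-body Hamiltonians of class A. Let the transition potentials $t_{0a}$ also be of class A. A constant $t_{0a}$ corresponds to the usual overlap model. We define

$$
g(\mathbf x_3)=\sum_a\int\varphi_1(\mathbf x_1)\varphi_2(\mathbf x_2)\,t_{0a}\Psi_a\,d^3x_1d^3x_2,\qquad
f=\int g\,d^3x_3,\qquad b^2=\frac1f\int x_3^2\,g\,d^3x_3, \tag{16}
$$

and assume that $0<f<\infty$ and $b<\infty$. The golden rule gives the width $\Gamma_{12}=\rho\,|\tilde g(k)|^2$. Here $\tilde g$ is the Fourier transform, $k$ is the decay momentum, and $\rho=k\omega_1\omega_2/\pi M$, with $\omega_{1,2}$ the meson energies.

**Theorem 2.** *For forces of class A,*

$$
e^{-k^2b^2/3}\,f^2\rho\ \le\ \Gamma_{12}\ \le\ f^2\rho . \tag{17}
$$

*If two states have the same $g$ and decay momenta $k<k'$, then*

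$$
e^{-(k'^2-k^2)b^2/3}\ \le\ \frac{\Gamma'_{12}/\rho'}{\Gamma_{12}/\rho}\ \le\ 1 . \tag{18}
$$

*Proof.* Lemma 1 applies also to $\varphi_1$ and $\varphi_2$. The integral defining $g$ is continuous in $L^2$ with respect to $\varphi_1$, $\varphi_2$ and $t_{0a}\Psi_a$, and it maps Gaussians to Gaussians. The argument of Lemma 2 shows that $g$ has the form (6). Hence

$$
\tilde g(k)=f\int e^{-uk^2/2}\,dP(u),\qquad \int u\,dP=\frac{b^2}3 .
$$

As a function of $k^2$, $\ln\tilde g^2$ is thus decreasing and convex, with initial slope $-b^2/3$. Its slope lies between $-b^2/3$ and $0$ everywhere. Integration gives (17) and (18). ∎

The lower limits are attained for a Gaussian $g$, and the upper limits as $b\to0$. With $f$ defined at threshold, the rule $\Gamma\sim f^2\rho$ of [3, 27] is therefore an upper bound, and its relative error is at most $k^2b^2/3$. The amplitude has no zeros, so a node cannot make such a state narrow. Equation (18) applies to the $1^{++}$ and $2^{++}$ partners when the spin forces only shift their masses.

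One effect missing from both classes is the Coulomb repulsion of a pure octet pair. It occurs in the Born-Oppenheimer potentials of tetraquarks [28] and lowers the density at the origin. For a single such potential it can be controlled directly.

**Theorem 3.** *Let $\psi$ be the normalized ground state of $p^2/m_c+\kappa/r+U(r)$, with $\kappa\ge0$ and finite radius $\bar r$. Let $U$ be continuous on $r\ge0$, nondecreasing, and concave as a function of $r^2$. Then*

$$
\psi(0)^2\ \ge\ e^{-m_c\kappa\bar r/2}\Big(\frac3{2\pi\bar r^{\,2}}\Big)^{3/2}. \tag{19}
$$

*Proof.* Let $E$ be the energy. Put $\beta=m_c\kappa/2$, $\phi=e^{-\beta r}\psi>0$ and $\sigma=r^2e^{2\beta r}$. The radial equation becomes

$$
(\sigma\phi')'=\sigma Y\phi,\qquad Y=m_c(U-E)-\beta^2,
$$

and $\sigma\phi'$ vanishes at $r=0$.

Suppose that $\phi'(r_1)\ge0$ at some $r_1>0$. Since $Y$ is nondecreasing, this forces $Y\ge0$, and hence $\phi'\ge0$, for all $r>r_1$. This contradicts normalizability. Thus $\ell(r)=d\ln\phi/d(r^2)$ is negative.

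For $\lambda>0$ the function $G=e^{-\lambda r^2}$ obeys the same equation with $Y_\lambda=4\lambda^2r^2-4\lambda\beta r-6\lambda$. The Wronskian

$$
J=\sigma(\phi'G-\phi G')=2r\sigma\phi G\,(\ell+\lambda)
$$

vanishes at zero and at infinity, and $J'=\sigma\phi G\,(Y-Y_\lambda)$.

Suppose that $\ell(r_1)>\ell(r_2)$ for some $r_1<r_2$. We choose $-\lambda$ between these two values, so that $J(r_1)>0>J(r_2)$. Then $J'$ takes the signs $+,-,+$ at three successive points. This is impossible, because $Y-Y_\lambda$ is concave in $r^2$. Hence $\ln\phi$ is convex in $r^2$.

A convex function lies above its tangents. For $n=\psi^2$ this gives

$$
\ln n(0)\ \ge\ \ln n(r)-\beta r-\frac{r\,n'(r)}{2n(r)} . \tag{20}
$$

We average (20) with the weight $n$. The last term gives $+3/2$, and $\langle r\rangle\le\bar r$. The Gaussian maximizes the entropy at fixed $\bar r$, so $\int n\ln n\,d^3r\ge-\frac32\ln(2\pi e\,\bar r^{\,2}/3)$. These three facts yield (19). ∎

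The right-hand side of (19) decreases with $\bar r$, so (8) may again be inserted.

## IV. Calculation results.

We evaluate the formulas with $m_c=1.5$ GeV and $\alpha_s(2m_c)=0.25$, which give $C=0.0873$ GeV$^{-2}$.

Theorem 1 is exact for Eqs. (2) and (10), but (10) is a leading-order formula. The next terms in $\alpha_s$ are positive for all three coefficients. For the octet triplet the factor is $1+10.3\,\alpha_s/\pi\approx1.8$ [16], and we do not include it. The velocity corrections, of relative order $0.3$, are not controlled here and may be negative.

Charmonium tests the leading-order procedure, since Lemmas 2 and 3 hold for two quarks as well. With $\Delta=428$ MeV, the formula $\Gamma_{ee}=4\pi\alpha^2e_c^2n(0)/m_c^2$ gives $\Gamma(J/\psi\to e^+e^-)\ge4.3$ keV. The measured value is $5.5$ keV. With $\Delta=541$ MeV we find $\Gamma(\eta_c)\ge10.8$ MeV, and the measured value is about $30$ MeV [11].

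The lower bounds for the diquark-antidiquark states are given in Table I. If the $\psi(4230)$ is the orbital excitation of the $X(3872)$, then $\Delta\approx350$ MeV. The spin-averaged $1P$–$1S$ spacings of Ebert, Faustov and Galkin lie between $380$ and $500$ MeV [29]. An excitation inside a diquark may lie lower, so we also show $\Delta=250$ MeV.

The table holds for $q=u,d,s$ alike. The $0^{++}$ and $1^{++}$ states $s\bar s c\bar c$ therefore decay strongly even if all fall-apart channels are closed, contrary to the conclusion of [3]. As diquark-antidiquark states they have widths of at least about $1$ MeV.

The octet repulsion does not remove the bound. For $\Delta\ge250$ MeV and the value $\kappa=0.037$ used in [28], the exponential in (19) exceeds $0.92$. A pure octet triplet has $w=1$, so the class A entries for $1^{++}$ and $2^{++}$ remain valid in the setting of Theorem 3 for all $\kappa\le0.19$.

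In Table II the inequalities are applied to the $X(3872)$. We use three upper limits on $\Gamma_{\rm ann}$:

1. The value $0.60$ MeV is the Breit-Wigner width [11] multiplied by $50\%$, the upper end of the fraction $(32^{+18}_{-32})\%$ of unobserved modes [30].
2. The value $0.25$ MeV is the entire pole width of [12], whose uncertainty is below $0.08$ MeV.
3. The value $0.04$ MeV is the $16\%$ of this width that the same fit assigns to modes other than $D\bar D\pi$, $D\bar D\gamma$, $J/\psi\,2\pi$ and $J/\psi\,3\pi$.

For forces of class A, each of these limits excludes a pure diquark-antidiquark state with $\Delta\ge250$ MeV, however strongly its fall-apart decays are suppressed. For class B, the third limit excludes it and the second does so only marginally.

For a mixed state in class A with $\bar r_T\le0.5$ fm, the third limit restricts the compact weight to less than $4\%$. A weight of $10\%$, the order suggested by the Flatté line shape [13], would require $\Gamma_{\rm ann}\ge0.11$ MeV. This can be tested by a measurement of the inclusive charmless branching fraction.

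An extended molecule is compatible with the bounds. The following is an estimate and not a theorem. By (6), inequality (20) with $\beta=0$ holds for each channel density of class A. Suppose that at $r=1$ fm the $D^0\bar D^{*0}$ density already has the zero-range form $0.9\,\gamma e^{-2\gamma r}/2\pi r^2$. The binding energy of [12] gives $\gamma=18$ MeV. The lower bound (15) is then about $0.02$ MeV, below all three limits.

The results concern the lowest state of each sector and are of lowest order in the decay couplings. They do not cover tensor forces, color mixing of indefinite sign, a two-quark $c\bar c$ admixture, or the repulsive barrier of [10]. The nonlocal cutoff kernel of [3] is not of the form (2), and we have not recalculated the masses found there. Absolute fall-apart widths still require the transition strength $f$.

**Table I.** Lower bounds (12) on the widths of the diquark-antidiquark states $[cq][\bar c\bar q]$, $q=u,d,s$, in MeV.

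| $J^{PC}$ | Forces | $w$ | $\Delta=250$ MeV | $\Delta=350$ MeV | $\Delta=450$ MeV |
|---|---|---|---|---|---|
| $0^{++}$ (scalar diquarks) | A | $31/36$ | 1.09 | 1.81 | 2.64 |
| $0^{++}$ (axial diquarks) | A | $5/4$ | 1.59 | 2.63 | 3.84 |
| $1^{++}$, $2^{++}$ | A | $2/3$ | 0.84 | 1.40 | 2.04 |
| $1^{++}$, $2^{++}$ | B | $2/3$ | 0.28 | 0.47 | 0.68 |

**Table II.** Limits on the structure of the $X(3872)$ for class A, with class B in parentheses. The second and third columns refer to a pure diquark-antidiquark state. The last column refers to a mixed state with $\bar r_T=0.5$ fm and scales as $\bar r_T^{\,3}$.

| Limit on $\Gamma_{\rm ann}$ (MeV) | Largest $\Delta$ (MeV) | Smallest $\bar r$ (fm) | Largest $Z_T$ |
|---|---|---|---|
| 0.60 | 199 (411) | 0.62 (0.43) | 0.55 (no limit) |
| 0.25 | 111 (229) | 0.83 (0.58) | 0.23 (0.68) |
| 0.04 | 33 (68) | 1.54 (1.07) | 0.037 (0.11) |
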